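\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the conic--line theorem \\ for dual $3$-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
Blokhuis, Korchm\'aros and Mazzocca showed that if two components of a dual $3$-net lie on an irreducible conic, then the third lies on a line. They also showed that if one component lies on a line, then the other two lie on a conic, as long as the characteristic is zero or at least the order of the net. We give short, self-contained proofs of both statements. For the first, an invariant rational function and a trace identity replace the classification of the finite subgroups of $PGL(2,\F)$, and one argument covers all orders and characteristics. The second follows from a dimension count. We also settle the case of a reducible conic, where the first statement has exceptions in positive characteristic.
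\end{abstract}

\section{The problem and the method}

In a \emph{$3$-net of order $n$}, three classes of $n$ lines each partition the same set of $n^2$ points, and lines of different classes share exactly one of these points. Such nets are a geometric form of latin squares. Their embeddings in the complex plane arise in the theory of line arrangements, and plane cubics supply many examples, see \cite{yuz}.

We work in the dual setting, over a field $\F$ of characteristic $p\ge 0$. Three pairwise disjoint sets $A,B,C$ of $n$ points of $PG(2,\F)$ are the \emph{components} of a \emph{dual $3$-net of order $n$} if each line joining points from two of the sets carries exactly one point from each of the three.

The main result of Blokhuis, Korchm\'aros and Mazzocca \cite[Theorems 5.1 and 6.1]{bkm} relates two conditions: that $C$ lies on a line, and that $A\cup B$ lies on a conic. Their work is used in the classification of $3$-nets realizing a group \cite{knp}. We prove the two implications as Theorems \ref{line} and \ref{conic}. The only earlier proofs we know are those of \cite{bkm}, and ours compare with them as follows.

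To pass from an irreducible conic to a line, \cite{bkm} considers the group generated by the involutions of the conic with centers in $C$. That group is identified, for $n\ge5$, from the list of finite subgroups of $PGL(2,\F)$ and their short orbits. The orders $3$ and $4$ are handled by separate computations. We use the same involutions, but we never identify the group. A root count shows that the product of any three of the involutions is again one of them, and taking the trace shows that the three centers are collinear. This is the principal simplification.

To pass from a line to a conic, \cite{bkm} shows that polynomials of degree less than $n$ have equal sums over $A$ and $B$, using R\'edei polynomials and Newton's identities. It then covers all points but one by a conic and suitably chosen lines. We keep the equality of sums, obtain it directly as is customary in discrete tomography \cite{at,alp}, and finish with a single dimension count.

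One point in the statement needs care. The abstract of \cite{bkm} speaks of an irreducible conic, but \cite[Theorem 6.1]{bkm} is worded for any conic. The reducible case is deduced there from the other implication, which needs $p=0$ or $n\le p$. Without some restriction that case is false, as Section \ref{examples} shows. Theorem \ref{pair} proves it for all nets other than those counterexamples.

All our theorems are trivial for $n\le2$, so we assume $n\geq3$. In the proofs we also take $\F$ to be algebraically closed. Nothing is lost by this. A dual $3$-net remains one over a larger field, and lying on a line or on a conic is a rank condition on the coordinates of the points. Moreover, if a conic through $A\cup B$ splits over a larger field, then one of its lines joins two points of $A\cup B$, so it already splits over $\F$.

\section{Examples with two components on a pair of lines}
\label{examples}

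This section is not needed for Theorems \ref{line} and \ref{conic}; it explains their hypotheses.

Consider the points $a_t=(0:t:1)$ on the line $X=0$ and $b_t=(1:t:1)$ on the line $X=Z$. A point on neither line can be written uniquely as $Q=(1:\mu:1-\lambda)$ with $\lambda\ne0$. Since
\[
(1,\lambda t+\mu,1)-\lambda(0,t,1)=(1,\mu,1-\lambda),
\]
projection from $Q$ sends $a_t$ to $b_{\psi_Q(t)}$, where $\psi_Q(t)=\lambda t+\mu$. Thus the points off the two lines correspond bijectively to the elements of $AGL(1,\F)$. If a subgroup $G\le AGL(1,\F)$ of order $n$ acts regularly on a set $\Omega\subseteq\F$, it follows that
\[
A=\{a_t\mid t\in\Omega\},\qquad B=\{b_t\mid t\in\Omega\},\qquad C=\{Q\mid\psi_Q\in G\}
\]
form a dual $3$-net of order $n$. We denote it by $N(G,\Omega)$.

\begin{lemma}
\label{abelian}
In $N(G,\Omega)$, the component $C$ lies on a line if and only if $G$ is abelian.
\end{lemma}

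\begin{proof}
If $G$ consists of translations, then $C$ is on the line $Z=0$. If $G$ is abelian and contains a non-translation, then all of $G$ fixes the unique fixed point $t_0\in\F$ of that element. Hence $\mu=(1-\lambda)t_0$ throughout $G$, and $C$ is on the line $Y=t_0Z$. If $G$ is not abelian, it contains a non-translation and also a non-trivial translation, namely a commutator. Then $Z=0$ contains at least two points of $C$, but not all of them.
\end{proof}

For instance, let $p$ be an odd prime, let $G=\{t\mapsto\pm t+\mu\mid\mu\in\F_p\}$, and let $\Omega$ be the orbit of an element of $\F_{p^2}\setminus\F_p$. We obtain a net of order $2p$ in which $A\cup B$ is on a reducible conic and $C$ is not on a line. In the same net, $A$ is on a line but $B\cup C$ is on no conic, because such a conic would consist of the line $X=Z$ and a line containing $C$.

\section{One component lies on a line}

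\begin{theorem}
\label{line}
Assume that $p=0$ or $n\le p$. If the component $C$ of a dual $3$-net $\{A,B,C\}$ of order $n$ in $PG(2,\F)$ lies on a line, then $A\cup B$ lies on a conic.
\end{theorem}

\begin{proof}
The line containing $C$ misses $A\cup B$, since it has more than one point of $C$. Choose affine coordinates $x,y$ in which this line is at infinity and the vertical direction belongs to $C$. For a function $f$ on $A\cup B$, put
\[
\Lambda(f)=\sum_{a\in A}f(a)-\sum_{b\in B}f(b).
\]
If $(v:-u:0)\in C$, then the lines $ux+vy=\mathrm{const}$ match the points of $A$ with those of $B$. Hence the binary form
\[
\Lambda\bigl((ux+vy)^k\bigr)=\sum_{i=0}^k\binom ki\Lambda(x^iy^{k-i})\,u^iv^{k-i}
\]
has $n$ distinct zeros $(u:v)$. For $k<n$ the form is therefore zero, while the binomial coefficients are non-zero by the assumption on $p$. Thus
\begin{equation}
\label{moments}
\Lambda(f)=0\quad\text{for every polynomial $f(x,y)$ of degree less than $n$.}
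\end{equation}

The functions on $A\cup B$ form a space of dimension $2n$, on which the bilinear form $(f,g)\mapsto\Lambda(fg)$ is non-degenerate. In this space the $2n-5$ monomials
\[
x^i\quad(0\le i\le n-3),\qquad x^iy\quad(0\le i\le n-4)
\]
are linearly independent. Indeed, $A\cup B$ has two points on each of $n$ vertical lines, so if $r(x)+s(x)y$ vanishes on $A\cup B$, then both $r$ and $s$ have $n$ roots.

By (\ref{moments}), the six functions $1,x,y,x^2,xy,y^2$ are orthogonal to all these monomials. They therefore lie in a space of dimension $2n-(2n-5)=5$. A linear dependence among them is the equation of a conic through $A\cup B$.
\end{proof}

\begin{rem}
Identity (\ref{moments}) is from \cite{bkm}. For lattice sets with equal X-rays it is \cite[Theorem 8]{at}, and the derivation above is the one found in \cite[Section 3]{alp}. The rank of the form $\Lambda(fg)$ is used in \cite[Lemma 3.1]{alp} to bound the size of such sets. Orthogonality between polynomials of complementary degrees is also familiar from the Cayley--Bacharach theorem \cite{egh}.
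\end{rem}

\section{Two components lie on an irreducible conic}

In the opposite direction, neither the order nor the characteristic plays a role.

\begin{theorem}
\label{conic}
If the components $A$ and $B$ of a dual $3$-net $\{A,B,C\}$ in $PG(2,\F)$ lie on the same irreducible conic, then $C$ lies on a line.
\end{theorem}

The idea is to look at the rational function on the conic with zeros $A$ and poles $B$. We need two standard facts, and we include their proofs.

\begin{lemma}
\label{count}
Let $h=f/g$ be non-constant, where $f,g\in\F[t]$ have degree at most $n$. Then at most $n$ elements $\gamma\in PGL(2,\F)$ satisfy $h\circ\gamma=h$.
\end{lemma}

\begin{proof}
Suppose that $n+1$ elements do. Any two of them agree in at most two points, and $\F$ is infinite. So they take $n+1$ distinct finite values at some $s\in\F$ that is not a pole of $h$. These values are roots of the non-zero polynomial $f-h(s)g$, whose degree is at most $n$, a contradiction.
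\end{proof}

To a vector $Q=(x,y,z)$ attach the matrix
\[
M_Q=\begin{pmatrix}y&-x\\ z&-y\end{pmatrix},\qquad\text{so that}\quad \tr M_Q=0,\quad M_Q^2=(y^2-xz)I.
\]

\begin{lemma}
\label{trace}
For all $Q,R,S\in\F^3$ we have $\tr(M_QM_RM_S)=\det(Q,R,S)$.
\end{lemma}

\begin{proof}
The left side is trilinear and invariant under cyclic shifts. It vanishes when two arguments coincide, since $M_Q^2$ is scalar and $\tr M_S=0$. On the standard basis its value is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conic}]
Take the conic to be $XZ=Y^2$ and identify its point $(t^2:t:1)$ with $t\in\F\cup\{\infty\}$, choosing coordinates so that $\infty\notin A\cup B$. The chord through $s$ and $t$ is $X-(s+t)Y+stZ=0$. It passes through a point $Q=(x:y:z)$ off the conic exactly when
\[
t=\varphi_Q(s):=\frac{ys-x}{zs-y}.
\]
The map $\varphi_Q\in PGL(2,\F)$ has matrix $M_Q$, so $\varphi_Q^2=1$. A point of $C$ is a third point on a chord, hence off the conic. By the definition of a dual $3$-net, each $\varphi_Q$ with $Q\in C$ interchanges $A$ and $B$, and no two of these $n$ maps agree at a point of $A\cup B$.

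Put
\[
h(t)=\frac{\prod_{a\in A}(t-a)}{\prod_{b\in B}(t-b)}.
\]
Let $Q,R\in C$ be distinct. The map $\varphi_Q\varphi_R$ permutes the zeros of $h$ and permutes its poles, all of which are simple. Hence $h\circ\varphi_Q\varphi_R=\kappa h$ for a constant $\kappa$. As $\F$ is algebraically closed, $\varphi_Q\varphi_R$ has a fixed point $t_0\in\F\cup\{\infty\}$. There $\varphi_Q$ and $\varphi_R$ agree, so $t_0\notin A\cup B$ and $h(t_0)\ne0,\infty$. Evaluation at $t_0$ gives $\kappa=1$. Thus
\[
h\circ\varphi_Q\varphi_R=h\qquad\text{for all }Q,R\in C.
\]

Now take any $Q,R,S\in C$. The $n$ distinct maps $\varphi_T\varphi_S$ with $T\in C$ preserve $h$, and by Lemma \ref{count} no others do. So $\varphi_Q\varphi_R=\varphi_T\varphi_S$ for some $T\in C$, that is,
\[
\varphi_Q\varphi_R\varphi_S=\varphi_T.
\]
Therefore $M_QM_RM_S$ is a scalar multiple of $M_T$ and has trace zero. By Lemma \ref{trace}, the points $Q,R,S$ are collinear. As they were arbitrary, $C$ lies on a line.
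\end{proof}

\begin{rem}
Lemma \ref{trace} expresses, in any characteristic, a classical form of Pascal's theorem: the product of three involutions of a conic is an involution precisely when their centers are collinear. See \cite[Section 2.1]{val} for the complex case. The implication starting from collinear centers is applied to nets in \cite[Section 4.3]{knp}. Closure of the maps $\varphi_Q$ under triple products appears in the proof of \cite[Lemma 6.2]{bkm}, under the hypothesis that the group generated by the $\varphi_Q\varphi_R$ is regular on $A$. The function $h$ is what removes that hypothesis.
\end{rem}

\section{The case of a reducible conic}

The same root count shows that Section \ref{examples} accounts for every exception.

\begin{theorem}
\label{pair}
Suppose that the components $A$ and $B$ of a dual $3$-net $\{A,B,C\}$ of order $n$ lie on a reducible conic. Then $C$ lies on a line, unless the net is projectively equivalent to some $N(G,\Omega)$ with $G$ non-abelian. In the exceptional case $p>0$, and $n$ is a multiple of $p$ but not a power of $p$. In particular, there is no exception when $p=0$ or $n\le p$.
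\end{theorem}

\begin{proof}
A line meeting both $A$ and $B$ has only two points of $A\cup B$. One line of the conic has at least $n\ge3$ such points, so it misses one of the two components, say $B$. The other line then contains $B$ and misses $A$, so the first contains $A$. Neither line meets $C$.

Choose coordinates in which these lines are $X=0$ and $X=Z$, with $A$ on the former, and in which $R=(1:0:0)$ belongs to $C$. In the notation of Section \ref{examples}, $\psi_R$ is the identity. Hence $A=\{a_t\mid t\in\Omega\}$ and $B=\{b_t\mid t\in\Omega\}$ for a single set $\Omega\subseteq\F$. Put $h(t)=\prod_{s\in\Omega}(t-s)$.

For $Q\in C\setminus\{R\}$, the map $\psi_Q(t)=\lambda t+\mu$ permutes $\Omega$, so $h\circ\psi_Q=\lambda^nh$. It fixes no element of $\Omega$, since it cannot agree with $\psi_R$ there. If $\lambda\ne1$, evaluation at its fixed point in $\F$ gives $\lambda^n=1$. Thus all $n$ maps $\psi_Q$ with $Q\in C$ preserve $h$. By Lemma \ref{count}, they make up the whole stabilizer $G$ of $h$ in $AGL(1,\F)$. This group is regular on $\Omega$ and the net is $N(G,\Omega)$, so Lemma \ref{abelian} gives the first assertion.

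If $G$ is non-abelian, its translations form a non-trivial finite additive subgroup of $\F$, so $p>0$ and $p$ divides $n$. The quotient of $G$ by its translations is a non-trivial finite subgroup of $\F^*$. Its order is prime to $p$, so $n$ is not a power of $p$.
\end{proof}

\end{document}
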